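# Complete eigenvalue asymptotics for the perturbed harmonic oscillator in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Sorrell obtained a complete asymptotic expansion for the eigenvalues of $-d^2/dx^2+x^2+q$ with $q\in C_0^\infty(\mathbb R)$, and expressed its coefficients through heat invariants. We extend both statements to every dimension and to all classical symbols $q$ of negative order, including long-range potentials. In dimension $d\ge2$ the eigenvalues form clusters, and we expand every moment of these clusters to all orders. For Schwartz potentials we deduce trace formulas of every order. We also show that, for $d\ge2$, the oscillator and a family of its radial perturbations are determined by their spectra among all Schwartz perturbations.

## 1. Introduction

Let $H_0=-\Delta+|x|^2$ and $H=H_0+q$ in $L^2(\mathbb R^d)$, with $q$ real and bounded. The eigenvalues of $H_0$ are $\Lambda_n=2n+d$, $n\ge0$. The corresponding eigenprojection $P_n$ has rank $N_n=\binom{n+d-1}{d-1}$.

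List the eigenvalues of $H$ in nondecreasing order, with multiplicity, and cut the list into consecutive blocks of lengths $N_0,N_1,\dots$. The $n$th block $\lambda_{n,1},\dots,\lambda_{n,N_n}$ is the $n$th *cluster*. By min–max, $|\lambda_{n,j}-\Lambda_n|\le\|q\|_\infty$. The cluster is determined by its moments
$$\mu_k(n)=\sum_{j=1}^{N_n}(\lambda_{n,j}-\Lambda_n)^k,\qquad k\ge1 .$$
For $d=1$ the cluster is a single eigenvalue $\lambda_n$, and $\mu_1(n)=\lambda_n-\Lambda_n$.

### 1.1. Previous results

**Dimension one.** For $q\in C_0^\infty(\mathbb R)$, Pushnitski and Sorrell [PS, Theorem 1.1] proved that $\lambda_n-\Lambda_n$ has a complete expansion in powers of $\Lambda_n^{-1/2}$. They showed that the coefficients of the inverse series are integrated heat invariants. For other classes of perturbations, expansions with finitely many terms appear in [Gu, KKP, Ch, FN]. Complete expansions are also known for polynomial potentials [HR] and for certain piecewise quadratic potentials [Zo].

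**Higher dimensions.** Fazullin and Murtazin [FM] studied compactly supported perturbations for $d=2$ and proved the first regularised trace formula. Band invariants of semiclassical perturbations are studied in [GUW], and trace invariants of isotropic pseudodifferential perturbations in [DZ]. These two settings do not cover a fixed decaying potential. Such a potential is not an isotropic symbol, and semiclassical rescaling concentrates it at a point.

**The Landau Hamiltonian.** The closest results concern this different, two-dimensional operator. Korotyaev and Pushnitski [KP] obtained complete expansions of its cluster moments for $C_0^\infty$ potentials. For potentials with power decay, the leading-order distribution of the clusters was found in [PRV] (short range) and [LR] (long range).

To my knowledge, the following results are new:

- the complete expansion, with its relation to heat invariants, for $d\ge2$, even when $q\in C_0^\infty$;
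- the same results for general classical symbols of negative order, in any dimension;
- the higher trace formulas and the uniqueness theorem for $d\ge2$.

### 1.2. The expansion

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mathbb H=([0,\infty)\times\mathbb R^d)\setminus\{0\}$. For $\rho>0$, let $S^{-\rho}$ be the set of real $q\in C^\infty(\mathbb R^d)$ such that
$$\tilde q(\eta,x)=\eta^{-\rho}q(x/\eta)$$
extends smoothly from $\eta>0$ to $\mathbb H$. These are the classical symbols of order $-\rho$. The principal part $q_0=\tilde q(0,\cdot)$ is homogeneous of degree $-\rho$. For example, $\langle x\rangle^{-\rho}\in S^{-\rho}$. The space $\mathcal S$ of real Schwartz functions lies in every $S^{-\rho}$.

A *power-log expansion* as $\lambda\to\infty$ is an asymptotic expansion $\sum_\alpha\lambda^{-\alpha}c_\alpha(\log\lambda)$, where the $c_\alpha$ are polynomials and only finitely many of the real exponents lie below any bound. Subtracting the terms with $\alpha\le N$ must leave $O(\lambda^{-N})$. We use the same term for expansions in a variable tending to $0$.

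Let $\mathcal M=\{(\omega,b):\omega\in\mathbb S^{d-1},\ b\in\omega^\perp\}$, with measure $db\,d\omega$. For $d=1$ this consists of two points of unit mass. Put
$$Xf(\omega,b)=\int_{\mathbb R}f(b+s\omega)\,ds,\qquad q_e(x)=\tfrac12\big(q(x)+q(-x)\big),$$
$$\mathcal E=\rho\mathbb N_0+\mathbb N_0,\qquad \gamma_k=\min(k\rho,\ k+d-1).$$

**Theorem 1.** *Let $d\ge1$, $\rho>0$, $q\in S^{-\rho}$ and $k\ge1$.*

*(a) There is a power-log expansion $\mu_k(n)\sim M_k(\Lambda_n)$ as $n\to\infty$, of the form*
$$M_k(\lambda)=\lambda^{d-1}\sum_{\alpha\in\mathcal E,\ \alpha\ge\gamma_k}\lambda^{-\alpha/2}c_{k,\alpha}(\log\lambda).$$

*(b) If $k\rho\ne k+d-1$, the leading polynomial $c_{k,\gamma_k}$ is a constant $C_k$. For $k\rho>k+d-1$,*
$$C_k=\frac1{2(2\pi)^{d-1}}\int_{\mathcal M}\Big(\frac{Xq_e}{\pi}\Big)^k db\,d\omega. \tag{1}$$
*For $k\rho<k+d-1$, with $d\sigma$ denoting surface measure,*
$$C_k=\frac1{(2\pi)^d}\int_{\mathbb S^{2d-1}}\Big(\frac1{2\pi}\int_0^{2\pi}q_0(x\cos\theta+p\sin\theta)\,d\theta\Big)^k d\sigma(x,p). \tag{2}$$

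*(c) If $q\in\mathcal S$, there are no logarithms:*
$$M_k(\lambda)=\lambda^{(d-1-k)/2}\Big(C_k+\sum_{j\ge1}C_{k,j}\lambda^{-j/2}\Big),$$
*with $C_k$ given by (1).*

Logarithms do occur in (a). For $d=1$ and $q=\langle x\rangle^{-1}$, the proof gives $\lambda_n-\Lambda_n=(\log\Lambda_n+O(1))/(\pi\sqrt{\Lambda_n})$.

### 1.3. Heat invariants

The local heat invariants $a_j[V]$ are the universal polynomials in $V$ and its derivatives defined by
$$e^{-t(-\Delta+V)}(x,x)\sim(4\pi t)^{-d/2}\sum_{j\ge0}t^ja_j[V](x).$$
Define functions $g_j$ by the formal identity
$$\sum_{j\ge1}t^jg_j(x)=e^{t|x|^2}\sum_{j\ge1}t^j\big(a_j[|x|^2+q]-a_j[|x|^2]\big). \tag{3}$$
Thus $g_1=-q$ and $g_2=\frac12q^2-\frac16\Delta q$. Put
$$G_j(\lambda)=\frac{(4\pi)^{-d/2}}{\Gamma(\frac d2+1)}\int(\lambda-|x|^2)_+^{d/2}g_j(x)\,dx .$$
For $q\in\mathcal S$, put $I_j=\int(a_j[|x|^2+q]-a_j[|x|^2])\,dx$. In particular,
$$I_1=-\int q,\qquad I_2=\int\big(|x|^2q+\tfrac12q^2\big).$$

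**Theorem 2.** *Let $q\in S^{-\rho}$, $\rho>0$. Each $G_j$ has a power-log expansion, which we also denote by $G_j$. With $\partial=d/d\lambda$ acting termwise,*
$$\sum_{k\ge1}\frac{(-1)^k}{k!}\,\partial^{k-1}M_k=\mathcal G,\qquad\text{where}\quad \mathcal G=2\sum_{j\ge1}\partial^jG_j. \tag{4}$$
*In both sums, finitely many terms contribute to each order. If $q\in\mathcal S$, then*
$$\mathcal G(\lambda)=\frac2{(4\pi)^{d/2}}\sum_{j\ge1}\frac{I_j}{\Gamma(\frac d2+1-j)}\lambda^{d/2-j}. \tag{5}$$
*If $d=1$, then for every $q\in S^{-\rho}$,*
$$\Lambda_n\sim\lambda_n+\mathcal G(\lambda_n). \tag{6}$$

For $d=1$ and $q\in C_0^\infty$, Theorem 1(c) together with (5) and (6) is exactly [PS, Theorem 1.1]. For $q\in\mathcal S$ in any dimension, Theorems 1 and 2 give, for example,
$$\mu_1(n)=-\frac{2}{(4\pi)^{d/2}}\left(\frac{I_1\Lambda_n^{d/2-1}}{\Gamma(\frac d2)}+\frac{I_2\Lambda_n^{d/2-2}}{\Gamma(\frac d2-1)}\right)+\frac{d-3}4C_2\Lambda_n^{(d-5)/2}+O(\Lambda_n^{d/2-3}).$$

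### 1.4. Two applications

Let $[\lambda^\alpha]M$ denote the coefficient of $\lambda^\alpha$ in $M$. Write $\binom{\ell}{k}'=\frac d{dy}\binom yk\big|_{y=\ell}$, and set $I_j=0$ for non-integer $j$.

**Theorem 3.** *Let $q\in\mathcal S$ and let $\ell\ge1$ be an integer. The series*
$$\mathcal Z_\ell(s)=\sum_n\Lambda_n^{-s}\sum_j(\lambda_{n,j}^\ell-\Lambda_n^\ell)$$
*continues meromorphically to $\mathbb C$ and is regular at $s=0$. Moreover,*
$$\mathcal Z_\ell(0)=\frac{(-1)^\ell\,\ell!}{(4\pi)^{d/2}}I_{\ell+d/2}+\frac12\sum_{1\le k\le(2\ell+d+1)/3}\binom{\ell}{k}'\,[\lambda^{k-\ell-1}]M_k .$$

For $d=2$ and $\ell=1$, the case studied in [FM], this reads
$$\sum_{n\ge0}\Big(\mu_1(n)-\frac1{2\pi}\int q\Big)=\frac1{4\pi}\int\Big((1-|x|^2)q-\frac{q^2}2\Big).$$
For $d=1$ and $\ell=2$ it gives $\mathcal Z_2(0)=(\int q)^2/(2\pi^2)$. This term comes from a zero multiplying a pole. It is omitted from the corresponding formula in the May 2005 preprint of [PS].

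We normalise the Fourier transform by $q(x)=\int\hat q(\xi)e^{ix\cdot\xi}d\xi$.

**Theorem 4.** *Let $d\ge2$. Suppose that $q_*\in\mathcal S$ is radial and nonincreasing in $|x|$, and that*
$$\int|\xi|^2|\hat q_*(\xi)|\,d\xi\le2d .$$
*If $q\in\mathcal S$ and $H_0+q$ has the same eigenvalues as $H_0+q_*$, with multiplicity, then $q=q_*$.*

No symmetry, sign or smallness is assumed of $q$. The theorem applies to $q_*=0$, and to $q_*=\alpha e^{-\beta|x|^2}$ with $\alpha,\beta>0$ and $\alpha\beta\le1$. For $d=1$ it fails already for $q_*=0$, by McKean and Trubowitz [MT]. The radial uniqueness theorem of [DHV] uses the spectra of a whole semiclassical family, whereas Theorem 4 uses one spectrum.

### 1.5. Method

Perturbation theory [Ka, Ch. II] reduces the moments to traces of products, as in [KP]. We write these traces as averages over the periodic flow, in the spirit of Weinstein [We]. The averages are singular at the orbits through the origin. We resolve the singularity using the axes of the classical ellipses and Hepp's sector decomposition [He]. The idea of identifying coefficients by comparison with the heat trace is from [KP, PS].

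## 2. Two lemmas on expansions

For locally bounded measurable functions on $(0,1]$, put
$$(f*g)(h)=\int_h^1f(h/u)g(u)\,\frac{du}u .$$
The first lemma is an elementary case of Melrose's push-forward theorem. We include a proof.

**Lemma 5.** *(a) If $f$ and $g$ have power-log expansions at $0$, so does $f*g$.*

*(b) Let $F\in C^\infty([0,1]^r)$ and $\alpha_1,\dots,\alpha_r\in\mathbb R$. The integral*
$$\int u_1^{\alpha_1}\cdots u_r^{\alpha_r}F(u)\,\frac{du_2}{u_2}\cdots\frac{du_r}{u_r}$$
*over the fibre $\{u\in(0,1]^r:u_1\cdots u_r=h\}$ has a power-log expansion as $h\to0$. A term $h^\beta\log^lh$ can occur only if $\beta\in\alpha_i+\mathbb N_0$ for at least $l+1$ indices $i$.*

*Proof.* We use three facts.

1. The convolution $h^{\beta_1}*\dots*h^{\beta_m}$ has Mellin transform $\prod(s+\beta_i)^{-1}$. By partial fractions, it is a linear combination of terms $h^\beta\log^lh$ with $l<\#\{i:\beta_i=\beta\}$. In particular, $h^\beta\log^lh$ is a multiple of a convolution power of $h^\beta$.
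2. If $g=O(h^N)$ and $\beta<N$, then $(h^\beta\log^lh)*g=h^\beta c(\log h)+O(h^N)$ with $\deg c\le l$. To see this, write $\int_h^1=\int_0^1-\int_0^h$.
3. A convolution of functions that are $O(h^N)$ is $O(h^{N'})$ for every $N'<N$.

Part (a) follows by writing $f$ and $g$ as finite sums plus remainders.

For (b), apply Taylor's formula in each variable in turn. For any $N$, the integrand becomes a finite sum of terms
$$\prod_{i\in I}u_i^{\beta_i}\cdot R\big((u_i)_{i\notin I}\big),\qquad \beta_i\in\alpha_i+\mathbb N_0,\quad\beta_i<N,\quad|R|\le C\prod_{i\notin I}u_i^N .$$
The fibre integral of such a term is the convolution of the functions $h^{\beta_i}$ with the fibre integral of $R$. The latter is $O(h^{N'})$ for all $N'<N$, by fact 3. Now apply facts 1 and 2. If $I$ contains every index, fact 1 alone suffices. ∎

Write $z=(x,p)\in\mathbb R^{2d}$. Let $W_n$ be the Wigner function of $P_n$, so that $\operatorname{Tr}(P_n\operatorname{Op}(a))=\int aW_n\,dz$ for Weyl quantisation. We use the following standard facts [Fo]. The function $W_n$ is Schwartz and radial on $\mathbb R^{2d}$, and
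$$|W_n|\le\pi^{-d}N_n,\qquad \mathcal NW_n=\Lambda_nW_n,\quad\text{where }\mathcal N=|z|^2-\tfrac14\Delta_z .$$
By Mehler's formula, $e^{-tH_0}$ has Weyl symbol $(\cosh t)^{-d}e^{-|z|^2\tanh t}$.

Let $C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives.

**Lemma 6.** *Suppose that $B(|z|)\in C_b^\infty(\mathbb R^{2d})$ and that $B(r)\sim\sum_{\alpha>0}r^{-\alpha}c_\alpha(\log r)$ as $r\to\infty$. Then $N_n^{-1}\int B(|z|)W_n\,dz$ has a power-log expansion in $r=\sqrt{\Lambda_n}$. Each term $r^{-\alpha}\log^lr$ of $B$ contributes itself, plus multiples of $r^{-\alpha-2j}\log^{l'}r$ with integers $j\ge1$ and $0\le l'\le l$.*

*Proof.* For $\operatorname{Re}s>0$ put
$$E_s(z)=\frac1{\Gamma(s)}\int_0^{\tanh1}\tau^{s-1}e^{-\tau|z|^2}d\tau .$$
Then $\partial_s^lE_s\in C_b^\infty$, and $\partial_s^lE_s=\partial_s^l|z|^{-2s}+O(|z|^{-\infty})$ at infinity. Mehler's formula and Watson's lemma give
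$$\frac1{N_n}\int E_sW_n=\frac1{\Gamma(s)}\int_0^1(\tanh t)^{s-1}(\cosh t)^{d-2}e^{-t\Lambda_n}dt\sim\Lambda_n^{-s}\Big(1+\sum_{j\ge1}e_j(s)\Lambda_n^{-j}\Big).$$
This expansion is locally uniform and holomorphic in $s$, so it may be differentiated in $s$. This accounts for the individual terms of $B$.

Given $N$, subtract from $B(|z|)$ a finite linear combination of the functions $\partial_s^lE_s$, leaving $R\in C_b^\infty$ with $R=O(\langle z\rangle^{-2N})$. On unit balls we have the interpolation inequality $\|R\|_{C^j}\le C\|R\|_{C^0}^{1/2}\|R\|_{C^{2j}}^{1/2}$. Hence every derivative of $R$ is $O(\langle z\rangle^{-N})$. If $N>2K+2d$, then $\mathcal N^KR\in L^1$, and
$$\Big|\int RW_n\Big|=\Lambda_n^{-K}\Big|\int(\mathcal N^KR)W_n\Big|\le CN_n\Lambda_n^{-K}.$$
Since $K$ is arbitrary, the lemma follows. ∎

## 3. Traces of products

Put $S_n^{(0)}=-P_n$, and $S_n^{(j)}=\sum_{l\ne n}(\Lambda_l-\Lambda_n)^{-j}P_l$ for $j\ge1$.

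**Proposition 7.** *Let $q\in S^{-\rho}$, $m\ge1$ and $j_1,\dots,j_{m-1}\ge0$. The trace*
$$T(n)=\operatorname{Tr}\big(P_nqS_n^{(j_1)}q\cdots S_n^{(j_{m-1})}q\big)$$
*has an expansion of the form in Theorem 1(a) with $k=m$. If $q\in\mathcal S$, only the powers $\Lambda_n^{(d-1-m-j)/2}$, $j\in\mathbb N_0$, occur, without logarithms. If $m\rho\ne m+d-1$, then*
$$\operatorname{Tr}(P_nq)^m=\Lambda_n^{d-1-\gamma_m/2}\big(C_m+o(1)\big).$$

### Step 1. Reduction to a radial symbol

We have $|\partial^\alpha q|\le C_\alpha\langle x\rangle^{-\rho-|\alpha|}$. In a smooth dyadic decomposition of $q$, the Fourier transform of the $j$th piece therefore has $L^1$ norm $O(2^{-j\rho})$. Thus $\hat q\in L^1$.

Let $U(\theta)=e^{-i\theta(H_0-\Lambda_n)/2}$, which is $2\pi$-periodic, and let $D=-i\nabla$. Then
$$q(\theta):=U(-\theta)\,q\,U(\theta)=\int\hat q(\xi)e^{i\xi\cdot(x\cos\theta+D\sin\theta)}d\xi .$$
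Put $\beta_0=-1$, and $\beta_j(\theta)=\sum_{l\in\mathbb Z\setminus\{0\}}(2l)^{-j}e^{il\theta}$ for $j\ge1$. On $(0,2\pi)$ each $\beta_j$ is a rescaled Bernoulli polynomial, and
$$S_n^{(j)}=\frac1{2\pi}\int_0^{2\pi}\beta_j(\theta)U(\theta)\,d\theta .$$
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Since $P_nU(\theta)=P_n$,
$$T(n)=\int_{\mathbb T^m}w(\theta)\operatorname{Tr}\big(P_nq(\theta_1)\cdots q(\theta_m)\big)\frac{d\theta}{(2\pi)^m},\qquad w(\theta)=\prod_{i<m}\beta_{j_i}(\theta_i-\theta_{i+1}).$$
For $\operatorname{Tr}(P_nq)^m$ the same formula holds with $w=1$.

By the Weyl commutation relations, $q(\theta_1)\cdots q(\theta_m)$ has Weyl symbol $A(\theta;y_1,\dots,y_m)$, evaluated at $y_j=x\cos\theta_j+p\sin\theta_j$. Here
$$A(\theta;\cdot)=e^{iQ_\theta(D)}q^{\otimes m},\qquad Q_\theta(\xi_1,\dots,\xi_m)=\frac12\sum_{j<l}\sin(\theta_j-\theta_l)\,\xi_j\cdot\xi_l .$$
Integrate this symbol against $w(\theta)\,d\theta/(2\pi)^m$, and let $B(r)$ be the mean of the result over the sphere $|z|=r$. Since $W_n$ is radial,
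$$T(n)=\int B(|z|)W_n(z)\,dz. \tag{7}$$

### Step 2. Regularity of $A$

Let $\mathfrak m(y)=\prod_j\langle y_j\rangle^{-\rho_j}$ with real $\rho_j$. Suppose that $f$ and all its derivatives are $O(\mathfrak m)$. We claim that the same holds for $e^{iQ(D)}f$, uniformly over bounded sets of real quadratic forms $Q$.

Write $e^{iQ(D)}f$ as the ordinary convolution of $(1-\Delta)^Lf$ with the kernel of the multiplier $e^{iQ(\xi)}\langle\xi\rangle^{-2L}$. If $2L>N+dm$, integration by parts shows that this kernel is $O(\langle y\rangle^{-N})$. Peetre's inequality then proves the claim. For large $L$, this representation also justifies differentiation in the coefficients of $Q$.

It follows that $A$ is smooth, that $B(|z|)\in C_b^\infty$, and that
$$|A(\theta;y)|\le C\prod_j\langle y_j\rangle^{-\rho}. \tag{8}$$

For $\eta_j>0$ define
$$\tilde A\big(\theta;(\eta_j,x_j)_j\big)=\prod_j\eta_j^{-\rho}\,A\big(\theta;(x_j/\eta_j)_j\big)=e^{iQ_\theta(\eta_1D_1,\dots,\eta_mD_m)}\prod_j\tilde q(\eta_j,x_j).$$
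This function is homogeneous of degree $-\rho$ in each pair $(\eta_j,x_j)$. We show that **$\tilde A$ extends smoothly to $\mathbb T^m\times\mathbb H^m$.**

Every derivative of $\tilde A$ is a finite sum of terms
$$c(\theta,\eta)\,e^{iQ_\theta(\eta_1D_1,\dots,\eta_mD_m)}\prod_jf_j(\eta_j,x_j).$$
Here $c$ is smooth in $\theta$ and polynomial in $\eta$. Each $f_j$ is a derivative of $\tilde q$, so it is smooth on $\mathbb H$ and homogeneous of some degree $-\rho_j$. Apply the claim to $\bigotimes_jf_j(1,\cdot)$ and rescale. This bounds the term by $C|c|\prod_j|(\eta_j,x_j)|^{-\rho_j}$. So all derivatives of $\tilde A$ are locally bounded up to the boundary, which gives the smooth extension.

Finally, apply the claim to the identity
$$A-q^{\otimes m}=\int_0^1e^{isQ_\theta(D)}\,iQ_\theta(D)q^{\otimes m}\,ds .$$
For fixed nonzero $y_1,\dots,y_m$, this difference is $O(h^{m\rho+2})$ at $y/h$. Hence
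$$h^{-m\rho}A(\theta;y/h)\to\prod_jq_0(y_j)\qquad(h\to0). \tag{9}$$

### Step 3. Coordinates on the energy sphere

For almost every $(x,p)\in\mathbb S^{2d-1}$, the classical orbit can be written in terms of its principal axes:
$$x\cos\theta+p\sin\theta=Y(\theta+\phi),\qquad Y(\theta)=b\cos\theta+\sqrt{1-|b|^2}\,\omega\sin\theta .$$
Here $(\omega,b)\in\mathcal M$, $|b|^2<\frac12$ and $\phi\in\mathbb T$. There are exactly two such representations, related by $(\omega,b,\phi)\mapsto(-\omega,-b,\phi+\pi)$. In these coordinates,
$$d\sigma=J(b)\,db\,d\omega\,d\phi,\qquad J(b)=(1-2|b|^2)(1-|b|^2)^{(d-3)/2}.$$

For $d=1$ this is immediate. For $d\ge2$ it is the Jacobian of the singular value decomposition of the $d\times2$ matrix $(x,p)$. Explicitly, write $b=a\nu$ with $|\nu|=1$, and let $c=\sqrt{1-a^2}$. Varying $a$ contributes the factor $1/c$. Varying $\nu$ and $\omega$ orthogonally to their plane contributes $(ac)^{d-2}$. Rotating within that plane and varying $\phi$ contribute $c^2-a^2$. Finally, $db=a^{d-2}da\,d\nu$.

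Both $w$ and $Q_\theta$ are invariant under a common shift of the angles $\theta_j$. So $\phi$ integrates out, and
$$B(1/h)=\frac{\pi}{|\mathbb S^{2d-1}|}\int_{|b|^2<1/2}\int_{\mathbb T^m}w(\theta)\,A\Big(\theta;\frac{Y(\theta_1)}h,\dots,\frac{Y(\theta_m)}h\Big)J(b)\,\frac{d\theta}{(2\pi)^m}\,db\,d\omega. \tag{10}$$
We will use the lower bound
$$|Y(\theta)|^2\ge\max\big(|b|^2,\tfrac12\sin^2\theta\big). \tag{11}$$

### Step 4. Sector decomposition

Let $0<h<1$. Split each circle into four arcs by writing
$$\theta_j=\pi\epsilon_j\pm\tfrac\pi2v_j,\qquad\epsilon_j\in\{0,1\},\quad 0<v_j<1 .$$
For $d\ge2$, write $b=v_0\nu/\sqrt2$, where $0<v_0<1$ and $\nu\perp\omega$ is a unit vector. For $d=1$, omit $v_0$ and $\nu$ throughout.

Split the integral further according to the ordering of the numbers $h,v_0,\dots,v_m$. On a given piece, write these numbers in decreasing order as
$$u_1,\quad u_1u_2,\quad u_1u_2u_3,\quad\dots,\qquad 0<u_i<1 .$$
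Then $h=u_1\cdots u_r$ for some $r$. At fixed $h$,
$$db\,d\theta=\text{const}\cdot v_0^{d-1}v_1\cdots v_m\,d\nu\prod_{i\ge2}\frac{du_i}{u_i}.$$
On this piece no two angles coincide modulo $2\pi$, so $w$ is a polynomial in $u$.

Let $L_j=\max(h,v_0,v_j)$. The ratios $h/L_j$, $v_0/L_j$ and $v_j/L_j$ are monomials in $u$, and $\sin\theta_j/v_j$ is smooth. Therefore
$$e_j=\big(h,Y(\theta_j)\big)/L_j$$
is smooth on the closed $u$-cube. By (11) it is bounded away from $0$, so it takes values in a compact subset of $\mathbb H$. By homogeneity,
$$A\big(\theta;(Y(\theta_j)/h)_j\big)=\prod_{j=1}^m(h/L_j)^\rho\cdot\tilde A(\theta;e_1,\dots,e_m).$$
The last factor is smooth on the closed cube, by Step 2. So is $J(b)$. After integrating in $\omega$ and $\nu$, the piece becomes
$$\int\prod_{j=1}^m(h/L_j)^\rho\;v_0^{d-1}v_1\cdots v_m\;F(u)\prod_{i\ge2}\frac{du_i}{u_i}=\int\prod_iu_i^{\alpha_i}\,F(u)\prod_{i\ge2}\frac{du_i}{u_i},$$
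with $F$ smooth on the closed cube.

For $i>r$, the variable $u_i$ occurs in neither $h$ nor any $L_j$, and $\alpha_i$ is a positive integer. Integrating out these variables leaves an integral of the type in Lemma 5(b).

For $i\le r$, let $l$ be the number of the monomials $v_1,\dots,v_m$ that contain $u_i$. The ratio $h/L_j$ contains $u_i$ unless both $v_0$ and $v_j$ do. Hence
$$\alpha_i=\begin{cases}m\rho+l,&\text{if $d\ge2$ and $v_0$ does not contain }u_i,\\ (m-l)\rho+l+d-1,&\text{otherwise.}\end{cases}$$
All these numbers lie in $\mathcal E$ and are at least $\gamma_m$. By Lemma 5(b), $B(1/h)$ has a power-log expansion with exponents in $\mathcal E\cap[\gamma_m,\infty)$. Since $N_n$ is a polynomial of degree $d-1$ in $\Lambda_n$, (7) and Lemma 6 give the expansion of $T(n)$.

Every $v_j$ contains $u_1$, so $\alpha_1=m+d-1$. If $2\le i\le r$, the largest $v_j$ equals $u_1$ and does not contain $u_i$, so $\alpha_i\ge\rho$. Thus the terms of $B(1/h)$ with exponent below $\rho$ have exponents in $m+d-1+\mathbb N_0$ and contain no logarithms. For $q\in\mathcal S$ we may take $\rho$ arbitrarily large. This proves the assertion about Schwartz potentials.

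### Step 5. The leading term

Take $w=1$, and note that $N_n/|\mathbb S^{2d-1}|=(2\pi)^{-d}\Lambda_n^{d-1}(1+o(1))$.

Suppose first that $m(\rho-1)>d-1$. In (10), substitute $b=hb'$ and $\theta_j=\pi\epsilon_j+h\tau_j$, with $|h\tau_j|<\pi/2$. As $h\to0$,
$$Q_\theta\to0,\qquad Y(\theta_j)/h\to(-1)^{\epsilon_j}(b'+\tau_j\omega).$$
By (8) and (11), the integrand is dominated by $C\prod_j(1+|b'|+|\tau_j|)^{-\rho}$, which is integrable. Summing over the $\epsilon_j$ gives
$$h^{-(m+d-1)}B(1/h)\to\frac\pi{|\mathbb S^{2d-1}|}\int_{\mathcal M}\Big(\frac{Xq_e}\pi\Big)^mdb\,d\omega .$$
Lemma 6 now gives the constant (1).

Suppose next that $m(\rho-1)<d-1$. After multiplication by $h^{-m\rho}$, the integrand of (10) is dominated by $C\prod_j(|b|+|\sin\theta_j|)^{-\rho}$, which is integrable in this case. Use (9), return to the variables $(x,p)$, and apply Lemma 6. This gives the constant (2). ∎

## 4. Proof of Theorem 1

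**A resolvent bound.** Let $\chi=\langle x\rangle^{-\rho/2}$, and choose $m$ with $\gamma_m>2d$. Proposition 7, applied to the potential $\chi^2$, gives
$$\|\chi P_n\chi\|^m\le\operatorname{Tr}(P_n\chi^2)^m=O(\Lambda_n^{-1}).$$
Hence $\|\chi P_n\chi\|\le C\Lambda_n^{-2\delta}$ for some $\delta\in(0,\frac12)$. Put $R_0(\zeta)=(H_0-\Lambda_n-\zeta)^{-1}$. For $|\zeta|=1$,
$$\|\chi R_0(\zeta)\chi\|\le C\sum_{l\ge0}\frac{\Lambda_l^{-2\delta}}{1+|l-n|}\le C'\Lambda_n^{-\delta}.$$

**Analyticity in the coupling constant.** Since $q/\chi^2$ is bounded, there is $c>0$ such that the series
$$R_\kappa(\zeta):=(H_0+\kappa q-\Lambda_n-\zeta)^{-1}=\sum_{m\ge0}(-\kappa)^mR_0(\zeta)\big(qR_0(\zeta)\big)^m$$
converges for $|\zeta|=1$ and all complex $\kappa$ with $|\kappa|\le c\Lambda_n^\delta$. For these $\kappa$, the Riesz projection of $H_0+\kappa q-\Lambda_n$ for the unit disc has constant rank $N_n$. The function
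$$f_n(\kappa)=-\operatorname{Tr}\frac1{2\pi i}\oint_{|\zeta|=1}\zeta^kR_\kappa(\zeta)\,d\zeta$$
is analytic. It is the sum of the $k$th powers of $N_n$ points of the unit disc, so $|f_n|\le N_n$.

For large $n$, no eigenvalue crosses $\Lambda_n\pm1$ as $\kappa$ runs from $0$ to $1$. Therefore $f_n(1)=\mu_k(n)$. Write $f_n(\kappa)=\sum_mf_{n,m}\kappa^m$. Cauchy's estimates give, for each fixed $K$,
$$\mu_k(n)=\sum_{m<K}f_{n,m}+O(\Lambda_n^{d-1-K\delta}). \tag{12}$$

**The coefficients.** We have $R_0(\zeta)=\sum_{j\ge0}\zeta^{j-1}S_n^{(j)}$. Taking residues gives
$$f_{n,m}=(-1)^{m+1}\sum_{j_0+\dots+j_m=m-k}\operatorname{Tr}\big(S_n^{(j_0)}q\cdots qS_n^{(j_m)}\big).$$
In particular, $f_{n,m}=0$ for $m<k$. For $m\ge k$, use the identity $\sum_{a+b=j}S_n^{(a)}S_n^{(b)}=(j-1)S_n^{(j)}$ and average over cyclic permutations. This gives
$$f_{n,m}=\frac{(-1)^mk}m\sum_{j_1+\dots+j_m=m-k}\operatorname{Tr}\big(S_n^{(j_1)}q\cdots S_n^{(j_m)}q\big).$$
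Since $k\ge1$, each term has some $j_i=0$. After a cyclic permutation it is therefore covered by Proposition 7. Also, $f_{n,k}=\operatorname{Tr}(P_nq)^k$.

The sequence $\gamma_m$ is strictly increasing and unbounded. So (12) and Proposition 7 prove (a), (b) and (c). ∎

## 5. Proofs of Theorems 2 and 3

We compute $\Theta(t)=\operatorname{Tr}(e^{-tH}-e^{-tH_0})$ in two ways. Taylor's formula and the bound $|\lambda_{n,j}-\Lambda_n|\le\|q\|_\infty$ give
$$\Theta(t)=\sum_{1\le k<K}\frac{(-t)^k}{k!}\sum_n\mu_k(n)e^{-t\Lambda_n}+O(t^{K-d}). \tag{13}$$

**Lemma 8.** *We have $g_j=O(\langle x\rangle^{2j/3})$. For every $K$, as $t\to0^+$,*
$$\Theta(t)=(4\pi t)^{-d/2}\sum_{1\le j<K}t^j\int e^{-t|x|^2}g_j(x)\,dx+O(t^{2K/3-d}). \tag{14}$$

*Proof.* Let $\mathsf b$ be $\sqrt2$ times the standard Brownian bridge in $\mathbb R^d$ on $[0,1]$. By the Feynman–Kac formula,
$$(e^{-tH}-e^{-tH_0})(x,x)=(4\pi t)^{-d/2}e^{-t|x|^2}\Phi(\sqrt t,x),$$
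where
$$\Phi(s,x)=\mathbb E\Big[e^{-2s^3x\cdot\int\mathsf b-s^4\int|\mathsf b|^2}\Big(e^{-s^2\int q(x+s\mathsf b)}-1\Big)\Big].$$
The inner integrals are over $[0,1]$. By the symmetry $\mathsf b\mapsto-\mathsf b$, the function $\Phi$ is even in $s$. By (3), its Taylor series is $\sum_js^{2j}g_j(x)$.

Scaling shows that $|\partial_s^Ne^{-s^3y}|\le C_N|y|^{N/3}e^{2|s^3y|}$ for real $y$. We apply this with $y=2x\cdot\int\mathsf b$. For $|s|\le1$, the $s$-derivatives of the other factors are bounded by polynomials in $\sup|\mathsf b|$, uniformly in $x$. Since $\int\mathsf b$ is Gaussian, the Cauchy–Schwarz inequality gives
$$|\partial_s^N\Phi(s,x)|\le C_N\langle x\rangle^{N/3}e^{Cs^6|x|^2}.$$
This proves the bound on $g_j$. It also bounds the Taylor remainder of order $2K$ at $s=\sqrt t$ by $Ct^K\langle x\rangle^{2K/3}e^{Ct^3|x|^2}$. Integrating against $t^{-d/2}e^{-t|x|^2}$ gives (14). ∎

### Proof of Theorem 2

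**Expansion of $G_j$.** The function $g_j$ is a polynomial in $x$, $q$ and the derivatives of $q$. Hence $\bar g_j(r)=\int_{\mathbb S^{d-1}}g_j(r\omega)\,d\omega$ has an expansion in real powers of $r$ as $r\to\infty$. With $h=\lambda^{-1/2}$, the function $\lambda^{-d/2}G_j(\lambda)$ is a constant multiple of
$$\int_0^1(1-h^2r^2)^{d/2}\,\bar g_j(r)r^{d-1}dr+\int_h^1\Big(1-\frac{h^2}{u^2}\Big)^{d/2}u^{-d}\,\bar g_j(1/u)\frac{du}u .$$
The first term is analytic near $h=0$. Lemma 5(a) applies to the second.

We have $G_j=O(\lambda^{d+j/3})$ and $\mu_k=O(\Lambda_n^{d-1})$. So $\partial^jG_j$ has order at most $d-2j/3$, and $\partial^{k-1}M_k$ has order at most $d-k$. Both sums in (4) are therefore well defined.

**A formal Laplace transform.** For $f=\lambda^{-s}\log^l\lambda$, let $\mathcal Lf$ be the expansion of $\int_1^\infty fe^{-t\lambda}d\lambda$ as $t\to0^+$, taken modulo formal power series $\mathbb R[[t]]$. The Mellin transform of this integral is $l!\,\Gamma(z)(z+s-1)^{-l-1}$. Shifting the contour in the inversion formula gives
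$$\mathcal Lf=\operatorname*{Res}_{z=1-s}\frac{l!\,\Gamma(z)\,t^{-z}}{(z+s-1)^{l+1}}=t^{s-1}c(\log t).$$
The polynomial $c$ has degree exactly $l+1$ if $s$ is a positive integer, and exactly $l$ otherwise. Extended termwise to power-log series, $\mathcal L$ is therefore **injective**. Integration by parts gives $\mathcal L\partial=t\mathcal L$.

The Hurwitz zeta function $\zeta_0(z)=\sum_n\Lambda_n^{-z}=2^{-z}\zeta(z,d/2)$ differs from $\frac1{2(z-1)}$ by an entire function of polynomial growth in vertical strips. The same contour shift shows that $\sum_nf(\Lambda_n)e^{-t\Lambda_n}$ has expansion $\frac12\mathcal Lf$ modulo $\mathbb R[[t]]$.

A remainder $O(\lambda^{-N})$, in either the sum or the integral, contributes a function in $C^{N-2}[0,1]$. A bounded range of $\lambda$ contributes a smooth function. Thus, modulo $\mathbb R[[t]]$,
$$\sum_n\mu_k(n)e^{-t\Lambda_n}\sim\tfrac12\mathcal LM_k,$$
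$$t^{-1}(4\pi t)^{-d/2}\int e^{-t|x|^2}g_j\,dx=\int_0^\infty e^{-t\lambda}G_j(\lambda)\,d\lambda\sim\mathcal LG_j .$$

**Comparison.** Divide (13) and (14) by $t$, and compare them for arbitrarily large $K$. We obtain
$$\mathcal L\Big(\frac12\sum_k\frac{(-1)^k}{k!}\partial^{k-1}M_k\Big)=\mathcal L\Big(\sum_j\partial^jG_j\Big).$$
Injectivity of $\mathcal L$ proves (4).

**Schwartz potentials.** Each monomial of $g_j$ contains $q$ or one of its derivatives. So $g_j\in\mathcal S$ when $q\in\mathcal S$. Uniformly for $y\ge0$,
$$(1-y)_+^{d/2}=\sum_{l<L}\binom{d/2}l(-y)^l+O(y^L).$$
Therefore
$$G_j\sim(4\pi)^{-d/2}\sum_{l\ge0}\frac{\lambda^{d/2-l}}{\Gamma(\frac d2+1-l)}\int\frac{(-|x|^2)^l}{l!}g_j\,dx .$$
Differentiate $j$ times, sum over $j$, and use (3). This gives (5).

**Dimension one.** Here $M_k=M_1^k$. By Lagrange's inversion formula, the inverse of $\lambda=\Lambda+M_1(\Lambda)$ is
$$\Lambda=\lambda+\sum_{k\ge1}\frac{(-1)^k}{k!}\partial^{k-1}\big(M_1^k\big)(\lambda).$$
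This applies for large $\lambda$ to every finite truncation of $M_1$, since a truncation is holomorphic and bounded on $\operatorname{Re}\lambda>1$. Hence it holds for the asymptotic series, and (6) follows from (4). ∎

### Proof of Theorem 3

For $q\in\mathcal S$, expanding $e^{-t|x|^2}$ in (14) gives
$$\Theta(t)\sim(4\pi t)^{-d/2}\sum_{j\ge1}I_jt^j. \tag{15}$$

Let $\mathcal D_k(z)=\sum_n\mu_k(n)\Lambda_n^{-z}$. By Theorem 1(c) and the properties of $\zeta_0$, this function continues meromorphically to $\mathbb C$, with polynomial growth in vertical strips. Its poles are simple, and its residue at $z$ is $\frac12[\lambda^{z-1}]M_k$.

Fix $K>\ell+d$. The finite sum over $k$ in (13) has Mellin transform $\Gamma(z)Z(z)$, where
$$Z(z)=\sum_{1\le k<K}\binom{-z}k\mathcal D_k(z+k).$$
The expansion (15) contains no term $t^\ell\log t$, so $Z$ is regular at $-\ell$. Comparing the coefficients of $t^\ell$ gives
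$$Z(-\ell)=(-1)^\ell\,\ell!\,(4\pi)^{-d/2}I_{\ell+d/2}.$$

By the binomial theorem, $\mathcal Z_\ell(s)=\sum_{k=1}^\ell\binom\ell k\mathcal D_k(s+k-\ell)$. Hence, as $s\to0$,
$$\mathcal Z_\ell(s)-Z(s-\ell)=\sum_{1\le k<K}\left[\binom\ell k-\binom{\ell-s}k\right]\mathcal D_k(s+k-\ell)\longrightarrow\frac12\sum_{1\le k<K}\binom{\ell}{k}'\,[\lambda^{k-\ell-1}]M_k .$$
By Theorem 1(c), the last coefficient vanishes unless $k-\ell-1\le(d-1-k)/2$, that is, unless $3k\le2\ell+d+1$. ∎

## 6. Proof of Theorem 4

Put $g=Xq_e$ and $g_*=Xq_*$. Both functions are bounded and integrable on $\mathcal M$. By Theorem 1(c), $\int g^k=\int g_*^k$ for every $k\ge1$. A finite measure with compact support is determined by its moments. Applying this to the images of the measures $g^2\,db\,d\omega$ and $g_*^2\,db\,d\omega$ under $g$ and $g_*$, we see that $g$ and $g_*$ have the same distribution on $\mathbb R\setminus\{0\}$.

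The function $g_*$ is nonnegative, depends only on $|b|$, and is nonincreasing in $|b|$. Hence $g\ge0$. For each $t>0$, the set $\{g>t\}$ has the same measure as $\{g_*>t\}$, and the latter has the form $\{|b|<r_t\}$.

Let $\psi$ be a nondecreasing function on $[0,\infty)$ of polynomial growth. Among sets of a given measure, $\{|b|<r_t\}$ minimises the integral of $\psi(|b|)$. Integrating this inequality over $t$ gives
$$\int_{\mathcal M}\psi(|b|)(g-g_*)\,db\,d\omega\ge0. \tag{16}$$

Let $\Omega_m(r)$ be the mean of $\cos(r\nu_1)$ over $\nu\in\mathbb S^{m-1}$. We choose
$$\psi(r)=\frac d{d-1}r^2+\int\hat q_*(\xi)\,\Omega_{d-1}(r|\xi|)\,d\xi .$$
This is real because $\hat q_*$ is real and radial. Since $|\Omega_m'(r)|\le r/m$,
$$\psi'(r)\ge\frac r{d-1}\Big(2d-\int|\xi|^2|\hat q_*|\,d\xi\Big)\ge0 .$$
So (16) applies.

Let $x_\omega$ be the projection of $x$ onto $\omega^\perp$. The mean of $|x_\omega|^2$ over $\omega\in\mathbb S^{d-1}$ is $\frac{d-1}d|x|^2$. The mean of $\Omega_{d-1}(|x_\omega|)$ is $\Omega_d(|x|)$, because a uniformly chosen unit vector in a uniformly chosen hyperplane is uniform on $\mathbb S^{d-1}$. Also $q_*(x)=\int\hat q_*(\xi)\,\Omega_d(|x||\xi|)\,d\xi$. Consequently the mean of $\psi(|x_\omega|)$ is $|x|^2+q_*(x)$.

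This last function is even. Fubini's theorem and (16) therefore give
$$\int(|x|^2+q_*)(q-q_*)\,dx=\frac1{|\mathbb S^{d-1}|}\int_{\mathcal M}\psi(|b|)(g-g_*)\,db\,d\omega\ge0 .$$
Finally, $I_2$ is a spectral invariant by (15). Thus
$$0=I_2(q)-I_2(q_*)=\frac12\|q-q_*\|_{L^2}^2+\int(|x|^2+q_*)(q-q_*)\,dx\ge\frac12\|q-q_*\|_{L^2}^2 .$$
Hence $q=q_*$. ∎

## References

[Ch] D. Chelkak, The asymptotics of spectral data of the harmonic oscillator perturbed by a potential, *J. Math. Sci.* 129 (2005), 4053–4082.

[DHV] K. Datchev, H. Hezari, I. Ventura, Spectral uniqueness of radial semiclassical Schrödinger operators, arXiv:1010.4835.

[DZ] M. Doll, S. Zelditch, Schrödinger trace invariants for homogeneous perturbations of the harmonic oscillator, arXiv:1811.06946.

[FM] Z. Yu. Fazullin, Kh. Kh. Murtazin, Regularized trace of a two-dimensional harmonic oscillator, *Sb. Math.* 192 (2001), 725–761.

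[FN] K. Fedosova, M. Nursultanov, Asymptotic expansion for the eigenvalues of a perturbed anharmonic oscillator, arXiv:1902.04545.

[Fo] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

[Gu] D. Gurarie, Asymptotic inverse spectral problem for anharmonic oscillators, *Comm. Math. Phys.* 112 (1987), 491–502.

[GUW] V. Guillemin, A. Uribe, Z. Wang, Band invariants for perturbations of the harmonic oscillator, arXiv:1109.0567.

[He] K. Hepp, Proof of the Bogoliubov–Parasiuk theorem on renormalization, *Comm. Math. Phys.* 2 (1966), 301–326.

[HR] B. Helffer, D. Robert, Asymptotique des niveaux d'énergie pour des hamiltoniens à un degré de liberté, *Duke Math. J.* 49 (1982), 853–868.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[KKP] M. Klein, E. Korotyaev, A. Pokrovski, Spectral asymptotics of harmonic oscillator perturbed by bounded potential, arXiv:math-ph/0312066.

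[KP] E. Korotyaev, A. Pushnitski, A trace formula and high energy spectral asymptotics for the perturbed Landau Hamiltonian, arXiv:math/0310021.

[LR] T. Lungenstrass, G. Raikov, A trace formula for long-range perturbations of the Landau Hamiltonian, arXiv:1306.5837.

[MT] H. P. McKean, E. Trubowitz, The spectral class of the quantum-mechanical harmonic oscillator, *Comm. Math. Phys.* 82 (1982), 471–495.

[PRV] A. Pushnitski, G. Raikov, C. Villegas-Blas, Asymptotic density of eigenvalue clusters for the perturbed Landau Hamiltonian, arXiv:1110.3098.

[PS] A. Pushnitski, I. Sorrell, High energy asymptotics and trace formulae for the perturbed harmonic oscillator, arXiv:math/0505131.

[We] A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, *Duke Math. J.* 44 (1977), 883–892.

[Zo] Y. Zou, Asymptotic expansion of the eigenvalues of a bathtub potential with quadratic ends, arXiv:2408.09816.
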